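# Exciton Migration and Photoluminescence Quenching with Correlated Hops: Exact Theory and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downhill hopping of excitons among random sites is analyzed at zero temperature without treating successive hops as independent. The standard expression for the photoluminescence spectrum is shown to be a strict bound rather than an exact result, and is replaced by an exact series. For any transfer rate and dimension, the part of the spectrum above a given energy follows Förster's single-site law, with the exponent multiplied by a factor between $1$ and $e^\gamma=1.781$. Both constants are optimal. For dipole transfer in three dimensions the upper one can be lowered to $1.506$. On a chain with strongly localized states the spectrum is found in closed form. With dipole transfer and dissociation on a fraction $\alpha$ of the sites, the unquenched fraction of the luminescence decays as $t^{-\alpha/2}$ for every dissociation rate.

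---

At low temperature, an exciton in a disordered solid moves to sites of ever lower energy until it decays. This motion shifts the photoluminescence (PL) to the red and carries the exciton to sites where it can be quenched. Vissenberg and de Jong [1] used this picture to explain field-induced PL quenching in conjugated polymer blends [2]. They combined Förster's average for the escape from one site [3] with the multi-step method of Movaghar, Ries, and Grünewald [4], and obtained a spectrum that they describe as exact. The same theory underlies their later work [5]. Other analytic approaches use an effective medium [6] or a transport level [7]. A downhill walk never returns to a site, so it may seem that the surroundings of each site can be averaged separately. However, a long stay on one site shows that there are few low-lying sites nearby, and this affects all later hops. We know of no earlier treatment that controls the effect of this memory on the spectrum.

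In this paper, we carry out the disorder average with the memory included. We prove that the theory of Refs. [1,4] always relaxes too fast, and that for Förster rates its error survives at long times. We enclose the true spectrum between two simple exponentials, valid for every time, excitation energy, and density of states. We also solve the strongly localized chain, where the earlier theory overestimates the low-energy tail by about 53%. Finally, we derive the long-time quenching law and a sum rule that does not depend on the morphology of the blend. Two ingredients have known counterparts. The sequence of energies visited, without the times, is familiar from band-tail relaxation and from random nearest-neighbor trees [8]. The inequality behind our upper bound is a form of the "Pascal principle" for trapping reactions [9].

The model is that of Ref. [1], with a general transfer rate. The sites form a Poisson process in $d$ dimensions and have independent energies, with density of states $\rho(\varepsilon)$. We label an energy by $u=n(\varepsilon)\equiv\int_{-\infty}^{\varepsilon}d\varepsilon'\rho(\varepsilon')$, so that the pairs $(\mathbf R_i,u_i)$ are Poisson points of unit density. An exciton hops from site $j$ to any lower site $i$ at a rate $w(\mathbf R_i-\mathbf R_j)>0$, and never upwards. We assume that the Förster volume

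$$V(t)=\int d\mathbf R\,\left[1-e^{-t\,w(\mathbf R)}\right]\tag{1}$$

is finite. It is then concave and increases from $0$ to $\infty$. Power-law rates $w\propto R^{-d/\beta}$, with $0<\beta<1$, give $V\propto t^\beta$. Förster rates $w=\nu_0(R_0/R)^6$ in three dimensions give $V=\frac43\pi R_0^3\sqrt{\pi\nu_0t}$, so that $\beta=\frac12$.

The exciton starts at the origin with $u_0=n(\varepsilon_0)$. Broad-band excitation follows by averaging over $u_0$. A uniform decay rate $\lambda$ only multiplies the PL intensity by $e^{-\lambda t}$. The spectrum is therefore determined by

$$P(v,t)=\mathrm{Prob}\,[u(t)>v],\qquad 0<v<u_0,$$

the disorder-averaged fraction of the light at time $t$ that is emitted above the level $v$. Let $P_0$ be the same quantity according to Ref. [1]. Our main result is that, for all $t>0$,

$$e^{-\kappa vV(t)}\;\le\;P_0(v,t)\;<\;P(v,t)\;\le\;e^{-vV(t)}.\tag{2}$$

One may always take $\kappa=e^\gamma$, with $\gamma$ Euler's constant. For power-law rates one may take the smaller value

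$$\kappa=\frac{e^{\gamma(1-\beta)}}{\Gamma(1+\beta)},\tag{3}$$

which is $2e^{\gamma/2}/\sqrt\pi=1.506$ for Förster rates.

We begin the derivation with the exact disorder average. Suppose that the exciton arrives at time $t_m$ on a site with position $\mathbf X_m$ and energy $u_m$, and stays there for a time $\tau_m$. Here $t_0=0$. For a trajectory $\mathbf X(t)$, define the exposure of a point $\mathbf R$ and the explored volume by

$$\phi(\mathbf R,t)=\int_0^tdt'\,w(\mathbf R-\mathbf X(t')),\qquad S(t)=\int d\mathbf R\,\left[1-e^{-\phi(\mathbf R,t)}\right].\tag{4}$$

Let $s_m=S(t_{m+1})-S(t_m)$ be the volume added during stay $m$. Let $T(v)$ be the time at which the energy drops below $v$, so that $P(v,t)=\mathrm{Prob}\,[T(v)>t]$.

In a fixed configuration, the weight of a trajectory with $k$ hops before time $t$ is the product of the $k$ transfer rates and of one factor $\exp[-\phi(\mathbf R_i,\min\{T(u_i),t\})]$ for every site below $u_0$. By the Mecke formula [10], the sum over the visited sites becomes an integral, and the remaining sites are averaged as an independent Poisson process. That average is

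$$\exp\Big[-\int_0^{u_0}du\,S(\min\{T(u),t\})\Big]=\exp\Big[-\sum_{m=0}^ku_ms_m\Big],$$

where the last stay is cut off at $t$. Hence

$$P(v,t)=\sum_{k=0}^\infty\int e^{-\sum_{m=0}^ku_ms_m}\prod_{m=1}^k w(\mathbf X_m-\mathbf X_{m-1})\,e^{-\phi(\mathbf X_m,t_m)}\,d\mathbf X_m\,dt_m\,du_m,\tag{5}$$

integrated over $0<t_1<\dots<t_k<t$ and $u_0>u_1>\dots>u_k>v$. Equation (5) is the exact spectrum.

The integrand has a simple meaning. Given the history up to $t_m$, the next hop occurs as if the lower sites were a Poisson process of spatial density $u_me^{-\phi(\mathbf R,t_m)}$. The exciton thus stays longer than $\tau$ with probability $\exp[-u_ms_m(\tau)]$, where

$$s_m(\tau)=\int d\mathbf R\;e^{-\phi(\mathbf R,t_m)}\left[1-e^{-\tau w(\mathbf R-\mathbf X_m)}\right]\le V(\tau).\tag{6}$$

This function increases continuously from $0$ to $\infty$, and $s_m=s_m(\tau_m)$. The new energy is uniform below $u_m$, independently of the past and of the time and direction of the hop. It follows that

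$$s_m=\xi_m/u_m,\qquad u_{m+1}=U_mu_m,\tag{7}$$

where the $\xi_m$ are exponential with mean $1$, the $U_m$ are uniform on $(0,1)$, and all are independent. In particular, $u_1,u_2,\dots$ form a Poisson process of density $1/u$ on $(0,u_0)$. Thus the memory disappears when progress is measured by the explored volume. It enters only in the conversion of volume into time.

The series (5) converges for all parameters. Write $x=u_0V(t)$, and let $N$ be the number of hops before $t$. By Eq. (6), $N\ge k$ requires $s_m\le V(t)$ for every $m<k$. This has probability at most $\langle\prod_{m<k}u_mV(t)\rangle=x^k/k!$, which bounds the error made by keeping only the first $k$ terms.

To prove Eq. (2) we need the law of the volumes $s_m$ with $u_m>v$. By Eq. (7), those with $m\ge1$ form a Poisson process of density

$$\int_v^{u_0}\frac{du}{u}\,ue^{-us}=\frac{e^{-vs}-e^{-u_0s}}{s}.$$

We use the following facts [11]. For $\theta>0$, the points of a Poisson process of density $\theta e^{-vs}/s$ on $s>0$ can be written as $G\omega_i/v$. The variable $G$ has density $G^{\theta-1}e^{-G}/\Gamma(\theta)$ and is independent of the fractions $\omega_i$, which sum to $1$. The law of the fractions, the Poisson–Dirichlet law, is that of the ranked pieces into which a Poisson process of density $\theta/y$ cuts the interval $0<y<1$.

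With $\theta=1$, the exponential variable $s_0$ can therefore be split into pieces that form a Poisson process of density $e^{-u_0s}/s$. Together with the other volumes, these give a Poisson process of density $e^{-vs}/s$. The total volume $S(T(v))=G/v$ is thus exponential with mean $1/v$.

The upper bound follows from the concavity of $1-e^{-y}$. For any trajectory,

$$S(t)\ge\frac1t\int_0^tdt'\int d\mathbf R\,\left[1-e^{-t\,w(\mathbf R-\mathbf X(t'))}\right]=V(t).\tag{8}$$

So $T(v)>t$ implies $S(T(v))>V(t)$, which has probability $e^{-vV(t)}$.

For the middle inequality, Eq. (6) gives

$$T(v)\ge T_0(v)\equiv\sum_{u_m>v}V^{-1}(s_m).\tag{9}$$

We show that $T_0$ is the passage time in the theory of Ref. [1]. Given $u_m=u$, the Laplace transform of the time $V^{-1}(s_m)$ is

$$g(u,p)=p\int_0^\infty dt\,e^{-pt}\left[1-e^{-uV(t)}\right].$$

Campbell's formula [10] then gives

$$\langle e^{-pT_0(v)}\rangle=g(u_0,p)\exp\Big\{-\int_v^{u_0}\frac{du}{u}\,[1-g(u,p)]\Big\}.$$

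The Laplace transform of the corresponding spectral density, $-\partial_v\mathrm{Prob}\,[T_0(v)>t]$, is

$$\frac{1-g(v,p)}{p}\;\frac{g(u_0,p)}{u_0}\,\exp\Big[\int_v^{u_0}\frac{du}{u}\,g(u,p)\Big].\tag{10}$$

After the shift $p\to p+\lambda$, this is the migration term in Eq. (10) of Ref. [1]. Hence $P_0=\mathrm{Prob}\,[T_0(v)>t]\le P$.

The inequality is strict. Since $\phi>0$ after the first stay, $s_1(\tau)<V(\tau)$. With positive probability one has $u_2<v<u_1$, $\tau_0<t$, and $s_1(t-\tau_0)<\xi_1/u_1<V(t-\tau_0)$. In that event $T_0(v)<t<T(v)$.

For the lower bound, note that $V^{-1}$ is convex and vanishes at zero. Splitting $s_0$ into pieces can therefore only decrease the sum (9), and $T_0(v)\ge\sum_iV^{-1}(G\omega_i/v)$. This gives $V(T_0)\ge Gh/v$. In general we take $h=\max_i\omega_i$, and for power-law rates we take $h=(\sum_i\omega_i^{1/\beta})^\beta$. Since $G$ is exponential and independent of $h$, Jensen's inequality yields

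$$P_0(v,t)\ge\big\langle e^{-vV(t)/h}\big\rangle\ge e^{-\kappa vV(t)},\qquad\kappa=\langle1/h\rangle.\tag{11}$$

It remains to compute $\kappa$. We use $E_1(y)=\int_y^\infty ds\,e^{-s}/s$ and $\mathrm{Ein}(y)=\int_0^yds\,(1-e^{-s})/s=\ln y+\gamma+E_1(y)$. In the general case $Gh$ is the largest point of a Poisson process of density $e^{-s}/s$, so

$$1-\langle e^{-y/h}\rangle=e^{-E_1(y)}.$$

Dividing by $y$ and letting $y\to0$ gives $\kappa=e^\gamma$. In the power-law case, Campbell's formula gives

$$\big\langle e^{-(Gh/y)^{1/\beta}}\big\rangle=\exp\Big\{-\int_0^\infty\frac{ds}{s}\,e^{-s}\big[1-e^{-(s/y)^{1/\beta}}\big]\Big\}.$$

For $y\to0$, the integral equals $E_1(y)+\beta\gamma+o(1)$, because $\mathrm{Ein}(1)-E_1(1)=\gamma$. The right-hand side therefore behaves as $ye^{\gamma(1-\beta)}$. Integrating over $G$ and using monotone convergence, the left-hand side behaves as $y\,\Gamma(1+\beta)\langle1/h\rangle$. This gives Eq. (3) and completes the proof of Eq. (2).

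For Förster rates, the true $P(v,t)$ thus lies between the single-site law $e^{-vV}$ evaluated at $t$ and at $(4e^\gamma/\pi)\,t=2.27\,t$. In a tail $n(\varepsilon)\propto e^{\varepsilon/\varepsilon_t}$, every quantile below the excitation energy is confined to a window of width $\varepsilon_t\ln\kappa=0.41\,\varepsilon_t$. The fraction of the time-integrated PL emitted below $v$ lies between $g(v,\lambda)$ and $g(\kappa v,\lambda)$.

The size of the memory effect can be found explicitly for exchange rates $w=\nu_0e^{-2R/a}$ in the strongly localized limit, $a\to0$ at fixed $\ell=\frac12a\ln(\nu_0t)$. In almost every configuration, the nearest lower site then dominates the escape rate, and the longest hop dominates the elapsed time. The exciton therefore moves to its nearest lower site for as long as that site is within a distance $\ell$, and $V$ becomes the volume of a ball of radius $\ell$. Hop $m$ reveals that the ball $B_m$ around $\mathbf X_m$, with radius $r_m=|\mathbf X_{m+1}-\mathbf X_m|$, contains no lower site. Equation (7) holds with $s_m$ the volume that $B_m$ adds to the earlier balls. The earlier theory instead allows a hop whenever $s_m\le V$, which gives

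$$P_0=1-f(u_0V)\,e^{-E_1(vV)},\qquad f(y)\equiv(1-e^{-y})\,e^{E_1(y)}.\tag{12}$$

On a chain ($d=1$, $V=2\ell$), the earlier balls form an interval of length $S_m=\sum_{j<m}s_j$, and the exciton sits at one of its ends. A ball of radius $r$ adds a length $r$ if $r\le S_m$, and $2r-S_m$ otherwise. In either case the hop ends at an end of the enlarged interval. Hence $r_m=\min(s_m,S_{m+1}/2)$, and the condition $r_m\le\ell$ is equivalent to

$$S_{m+1}-\max(S_m,\ell)\le\ell.$$

Exploration is therefore unhindered until the explored length reaches $\ell$. At that point the energy $u_*$ exceeds a given $u<u_0$ with probability $e^{-u\ell}$, and the remainder of the current $s_m$ is again exponential. This remainder and all later $s_m$ must be at most $\ell$ for hopping to continue. If $u_*>v$, the exciton thus passes $v$ with probability $f(u_*\ell)e^{-E_1(v\ell)}$. With $y=v\ell$ and $y_0=u_0\ell$, averaging over $u_*$ gives the exact spectrum

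$$P=e^{-y}-e^{-E_1(y)}\Big[e^{-y_0}f(y_0)+\int_y^{y_0}dy'\,e^{-y'}f(y')\Big].\tag{13}$$

For $y_0\to\infty$ and $y\to0$, we use $e^\gamma f=d(e^{\mathrm{Ein}})/dy$ and integrate by parts:

$$1-P\simeq y\int_0^\infty dy'\,e^{\mathrm{Ein}(y')-y'}\approx2.33\,y.$$

Equation (12) gives $2e^\gamma y\approx3.56\,y$, which is too large by about 53%.

The same limit shows that the constant $e^\gamma$ in Eq. (2) is optimal. For $j<m$, the point $\mathbf X_m$ lies outside the interior of $B_j$. Put $r=\max(r_j,r_m)$. Then either $r_j\le0.9\,r$, or the two centers are more than $0.9\,r$ apart. In the latter case $B_j\cap B_m$ fits in a ball of radius $r\sqrt{1-0.45^2}<0.9\,r$. In both cases the overlap is at most $0.9^d$ times the volume of the larger ball. For $u_m>v$ we conclude that

$$0\le|B_m|-s_m\le m\,(0.9)^d\,S(T(v)).$$

The law (7) does not depend on $d$, so $P\to P_0$ as $d\to\infty$ at fixed $u_0V$ and $vV$. By Eq. (12), $-\ln P_0/(vV)\to e^\gamma$ when $u_0V\to\infty$ and $vV\to0$. No smaller $\kappa$ can therefore hold for all $w$ and $d$. The upper bound in Eq. (2) is attained as $v\to u_0$.

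We now return to power-law rates and consider long times. For later use, we let the $U_m$ have density $\theta U^{\theta-1}$, with $0<\theta\le1$, and leave the conditional law of the waiting times and hop vectors unchanged. Averages are written $\langle\cdots\rangle_\theta$, and $\theta=1$ is the physical process. The visited energies now have Poisson density $\theta/u$. This can only reduce $S(T(v))$ in law, so $z(t)=u(t)V(t)$ still satisfies $\mathrm{Prob}\,[z>y]\le e^{-y}$. We claim that $z(t)$ converges in total variation to a variable $z_\theta$, whose law depends neither on $u_0$ nor on the outcome of any fixed number of initial hops.

To see this, compare two excitons that have just arrived at the same energy $u$ with different histories. Let $\psi$ and $\psi'$ be their functions $e^{-\phi}$, each centered on the current site, and put

$$D=u\int d\mathbf R\,|\psi-\psi'|,\qquad Y=u(S+S').$$

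Poisson processes of densities $u\psi$ and $u\psi'$ can be chosen to coincide except with probability at most $D$. The same is therefore true of the next waiting times and hop vectors. We give both excitons the same $U$. After the hop, $Y_+=U(Y+\xi+\xi')$ and $D_+\le Y_+$. If the hops agree, then also $D_+\le UD$.

Let $\delta=\min(1,4D)$. Since $U$ is stochastically no larger than a uniform variable, we have $\langle Y_+\rangle\le1+Y/2$ and

$$\langle\delta_+\rangle\le\tfrac34\delta\quad(\delta<1),\qquad\langle\delta_+\rangle\le1-\frac1{8(Y+2)}\quad(\delta=1).$$

The first bound adds $2D$ for agreeing hops and $D$ for a mismatch. The second follows from $D_+\le Y_+$ and the concavity of $\min(1,y)$. Following a device of Ref. [12], put $F=[\delta(1+Y/100)]^{1/2}$. The Cauchy–Schwarz inequality gives

$$\frac{\langle F_+\rangle^2}{F^2}\le\frac{\langle\delta_+\rangle}{\delta}\,\frac{1.01+Y/200}{1+Y/100}.$$

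The right-hand side is at most $\frac34\times1.01$ if $\delta<1$. If $\delta=1$, it is at most $\frac{47}{48}\times1.01$ for $Y\le4$ and $\frac{103}{104}$ for $Y\ge4$. Thus $\langle F_+\rangle\le0.996\,F$ in all cases. Since $F$ bounds the probability of a mismatch, the probability of any mismatch after $m$ further hops is at most a constant times $0.996^m$.

Let the first exciton have a given history and energy $v$. Let the second start afresh at any $u_0'\ge v$. Each first lands below $v$ at an energy $vU$, and we choose the same $U$ for both. At that stage $\langle Y\rangle$ is bounded uniformly in $u_0'$, and we apply the construction above. For fixed $m$, Eqs. (7) and (8) show that the times at which the two excitons complete $m$ further hops are bounded in probability, again uniformly in $u_0'$.

Apart from an event of arbitrarily small probability, the two energy histories therefore coincide after some fixed time $\Delta$, up to a time shift of at most $\Delta$. They can differ at time $t$ only if the first exciton hops within $\Delta$ of $t$. By Eq. (6), this has probability at most $\langle u(t-\Delta)\rangle_\theta V(2\Delta)$, which tends to zero. Finally, a rescaling of lengths shows that, for $t'>t$, the variable $z(t')$ started from $u_0$ has the law of $z(t)$ started from $u_0V(t')/V(t)$. The laws of $z(t)$ thus satisfy the Cauchy criterion, and the claim follows.

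For $\theta=1$ we obtain, uniformly in $v$,

$$P(v,t)-\Phi(vV(t))\to0\qquad(t\to\infty),\tag{14}$$

with a function $\Phi$ that depends only on $d$ and $\beta$. It differs from the limit $\langle e^{-z/h}\rangle$ of the earlier theory. Indeed, set $v=1$ and let $u_0\to\infty$. Since $T\ge T_0$, equal limits would force $T-T_0\to0$ in probability. However, with a fixed positive probability, two consecutive energies $u_m,u_{m+1}$ lie in $(1,2)$ and $\xi_m,\xi_{m+1}>1$. Both stays then exceed $t_*=V^{-1}(\frac12)$. The hop between them is bounded in probability, because $T(1)$ is, and because hops longer than $r$ occur at a rate at most $2\int_{R>r}d\mathbf R\,w$ while $u<2$. For a bounded hop, Eq. (6) gives

$$V(\tau_{m+1})-s_{m+1}\ge\int d\mathbf R\,\big[1-e^{-t_*w(\mathbf R-\mathbf X_m)}\big]\big[1-e^{-t_*w(\mathbf R-\mathbf X_{m+1})}\big]\ge b,$$

with a constant $b>0$. By concavity, $T-T_0\ge b/V'(t_*)$ with a probability that stays away from zero, a contradiction.

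We now apply these results to field-induced quenching. As in Ref. [1], each site independently permits dissociation with probability $\alpha$, where $0<\alpha<1$, at a rate $\lambda_d>0$. Let $L(t)$ and $L^q(t)$ be the PL intensities without and with the field, and let $Q(t)=1-L^q(t)/L(t)$. No site is visited twice, so

$$1-Q(t)=\Big\langle\prod_{m=0}^N\left(1-\alpha+\alpha e^{-\lambda_d\tau_m}\right)\Big\rangle,\tag{15}$$

with the last stay cut off at $t$. Choose $\theta=1-\alpha$. Relative to the physical process, a trajectory of the $\theta$-process has weight $\prod_{m<N}\theta U_m^{-\alpha}=\theta^N[u_0/u(t)]^\alpha$. Equation (15) therefore becomes

$$1-Q(t)=\theta\,x^{-\alpha}\big\langle z(t)^\alpha Z(t)\big\rangle_\theta,\qquad Z(t)=\prod_{m=0}^N\Big(1+\frac\alpha\theta e^{-\lambda_d\tau_m}\Big).\tag{16}$$

Let $Z_\infty$ be the product over all completed stays, and let $Z_0$ be the same product with $\tau_m$ replaced by $V^{-1}(s_m)$. Then $1\le Z_\infty\le Z_0$ and $Z(t)\le Z_0/\theta$. Campbell's formula gives

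$$\langle Z_0\rangle_\theta=\Big[1+\frac\alpha\theta\,g(u_0,\lambda_d)\Big]\exp\Big[\alpha\int_0^{u_0}\frac{du}{u}\,g(u,\lambda_d)\Big].$$

This is finite because $g(u,\lambda_d)=O(u)$, and the higher moments are finite for the same reason. Since $z(t)$ has an exponential tail, the quantity averaged in Eq. (16) is uniformly integrable. The probability of a recent hop vanishes at long times, so $Z(t)\to Z_\infty$ in probability. Moreover, $Z_\infty$ is approximated in mean square by its first finitely many factors, of which $z(t)$ becomes independent. We conclude that

$$1-Q(t)\sim A\,x^{-\alpha}\propto t^{-\alpha\beta},\qquad A=\theta\,\langle Z_\infty\rangle_\theta\,\langle z_\theta^\alpha\rangle.\tag{17}$$

The amplitude can be bounded as before. For $u_0/v\to\infty$, the volumes $s_m$ with $u_m>v$ have Poisson density $\theta e^{-vs}/s$. Equations (8) and (9) then place $z_\theta$ stochastically between $Gh$ and $G$, now with parameter $\theta$, and $\langle G^\alpha\rangle_\theta=1/\Gamma(1-\alpha)$. Raising $\theta$ to $1$ adds cuts to the unit interval and lowers $h$. Hence $\langle h^\alpha\rangle_\theta\ge\langle h^\alpha\rangle_1\ge\kappa^{-\alpha}$, by Jensen's inequality, and

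$$\kappa^{-\alpha}\le\frac{\Gamma(1-\alpha)}{1-\alpha}\,A\le\langle Z_0\rangle_\theta.\tag{18}$$

For Förster rates the exponent in Eq. (17) is $\alpha/2$. The independent-hop theory has the same exponent; what is shown here is that the memory leaves it unchanged for every $\lambda_d$. The prediction $Q(t\to\infty)=1$ of Ref. [1] is thereby established for the full model. Integrating Eq. (17) with weight $\lambda e^{-\lambda t}$ shows that the time-integrated quenching obeys $1-Q\sim A\,\Gamma(1-\alpha\beta)\,[u_0V(1/\lambda)]^{-\alpha}$ as $\lambda\to0$.

More can be said for fast dissociation, $\lambda_d=\infty$. Then $Z_0=1$, and Eq. (18) fixes $A$ to within 1.7% at the value $\alpha=0.04$ used in Ref. [1]. At any fixed time, $Q(t)=\alpha(1+\langle N\rangle)+O(\alpha^2)$. Each hop lowers $\ln u$ by an independent amount of mean $1$, so Wald's identity gives $\langle N\rangle=\langle\ln[u_0/u(t)]\rangle=\int_0^{u_0}dv\,(1-P)/v$. Equation (2) then yields

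$$\mathrm{Ein}(x)\le\langle N\rangle\le\mathrm{Ein}(\kappa x)\le\mathrm{Ein}(x)+\ln\kappa.\tag{19}$$

For the sample considered in Ref. [1], with relative concentration $0.2$, $n(\varepsilon_0)/n(\infty)=0.9$, and $\nu_0=10^{13}$ Hz, one has $x=17.5$ at $t=300$ ps. The mean number of hops then lies between $3.4$ and $3.9$. A footnote of Ref. [1] gives $Q(t)=\alpha[1+\frac12\ln(1+x^2)]$, which contains no $\lambda_d$. Read as the fast-dissociation limit, it has the correct logarithmic slope, but at long times it is too low by between $0.58\,\alpha$ and $0.99\,\alpha$.

One relation holds without any assumption on the positions. The weight used in Eq. (16) has mean $1$. In terms of the quenched spectrum $L^q(\varepsilon,t)$, this reads, for $\lambda_d=\infty$,

$$\int d\varepsilon\,L^q(\varepsilon,t)\left[\frac{n(\varepsilon_0)}{n(\varepsilon)}\right]^\alpha=(1-\alpha)\,L(t).\tag{20}$$

The same identity holds for any finite arrangement of sites and any downhill rates $w_{ij}$, provided the energies and dissociation labels are independent of each other and of these rates. To see this, condition on the trajectory and on which sites lie below the current one. Their energies are then independent and uniform on $(0,u_m)$ and do not affect the next hop, so each factor $\theta U_m^{-\alpha}$ has conditional mean $1$. For finite $\lambda_d$, the left-hand side of Eq. (20) can only be larger. Solving Eq. (20) for $\alpha$ from a measured spectrum therefore gives a lower bound on the fraction of dissociation sites. This bound is unaffected by phase segregation, which was raised as an objection to the analysis of Ref. [1] by Conwell [13].

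In summary, the zero-temperature spectrum of hopping excitons is given exactly by Eq. (5), and in closed form by Eq. (13) on a strongly localized chain. The expression used until now is a strict bound on it. For any transfer rate, the whole effect of repeated hopping on $-\ln P$ is a factor between $1$ and $e^\gamma$, and for power-law rates the long-time quenching follows Eq. (17). These results rest on the assumptions of Ref. [1]: zero temperature, independent site energies, and downhill rates that do not depend on the energy difference. We have not found $\Phi$ in closed form in three dimensions, and we do not claim that $1.506$ is the best constant for the true spectrum there.

---

[1] M. C. J. M. Vissenberg and M. J. M. de Jong, Phys. Rev. Lett. **77**, 4820 (1996); cond-mat/9607054. Equation numbers refer to the preprint.

[2] R. Kersting *et al.*, Phys. Rev. Lett. **73**, 1440 (1994); M. Deussen, M. Scheidler, and H. Bässler, Synth. Met. **73**, 123 (1995).

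[3] Th. Förster, Z. Naturforsch. **4a**, 321 (1949).

[4] B. Movaghar, B. Ries, and M. Grünewald, Phys. Rev. B **34**, 5574 (1986); M. Grünewald and B. Movaghar, J. Phys. Condens. Matter **1**, 2521 (1989).

[5] M. C. J. M. Vissenberg and M. J. M. de Jong, Phys. Rev. B **56**, 6681 (1997); **57**, 2667 (1998).

[6] O. Bleibaum, H. Böttger, V. V. Bryksin, and A. N. Samukhin, cond-mat/0003408.

[7] D. Monroe, Phys. Rev. Lett. **54**, 146 (1985); M. Ansari-Rad and S. Athanasopoulos, Phys. Rev. B **98**, 085204 (2018).

[8] B. I. Shklovskii, H. Fritzsche, and S. D. Baranovskii, Phys. Rev. Lett. **62**, 2989 (1989); L. Lichev and D. Mitsche, "New results for the random nearest neighbor tree," Probab. Theory Relat. Fields (2024).

[9] M. Moreau, G. Oshanin, O. Bénichou, and M. Coppey, Phys. Rev. E **67**, 045104(R) (2003). For bounds of this kind with long-range transfer, see G. Oshanin and M. Tachiya, arXiv:0807.3436.

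[10] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, Cambridge, 2017).

[11] J. F. C. Kingman, J. R. Stat. Soc. B **37**, 1 (1975); R. Arratia, A. D. Barbour, and S. Tavaré, *Logarithmic Combinatorial Structures: A Probabilistic Approach* (European Mathematical Society, Zürich, 2003).

[12] M. Hairer, J. C. Mattingly, and M. Scheutzow, Probab. Theory Relat. Fields **149**, 223 (2011).

[13] E. M. Conwell, Phys. Rev. Lett. **78**, 4301 (1997); reply by M. C. J. M. Vissenberg and M. J. M. de Jong, *ibid.* **78**, 4302 (1997).
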